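# Symmetric algebras whose indecomposable modules have universal deformation rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bleher and Wackwitz asked for which algebras every indecomposable module has a universal deformation ring. We prove that a symmetric algebra with this property has polynomial growth, and has finite representation type if its Cartan matrix is nonsingular. With the known classification of algebras of polynomial growth, this answers the question for all symmetric algebras. Independently of that classification, we show that a block of a finite group has the property if and only if its defect groups are cyclic. For cyclic blocks we compute the deformation rings of all indecomposable modules over the Witt vectors.

## 1. Introduction

Throughout, $k$ is an algebraically closed field, and $k$-algebras $\Lambda$ and their modules are finite-dimensional. The deformation functor $\operatorname{Def}_X$ of a $\Lambda$-module $X$ has a hull $R(\Lambda,X)$, the versal deformation ring. Call $X$ *universal* if this ring represents the functor. Projective modules are always universal. Bleher and Wackwitz [BW, §1] ask which algebras have the following property.

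> **(U)** Every indecomposable module is universal.

**Previous results.** Over a self-injective algebra, a module with stable endomorphism ring $k$ is universal [BC, BV]. Deformation rings of such modules were computed for cyclic blocks in [BC], and have been studied extensively for tame blocks (see [BLS]). Without this hypothesis on endomorphisms, the best result I know is [BW]. It shows that self-injective Nakayama algebras, and hence Brauer tree algebras, have (U), and it computes their deformation rings in equal characteristic. It gives no converse.

**New results.** In §3 we attach to each one-parameter family $V$ over a tame symmetric algebra the vector $g(V)=[P_0]-[P_1]\in K_0(\operatorname{proj}\Lambda)$. Here $P_1\to P_0$ is a minimal presentation of a general member of $V$.

**Theorem A.** *Let $\Lambda$ be a symmetric algebra with (U), and let its Cartan matrix $C$ have corank $c$. Then $\Lambda$ is tame, and $V\mapsto g(V)$ is an injection from the set of one-parameter families into $\ker C\setminus\{0\}$. There are at most $(2d+1)^c-1$ families of rank at most $d$.*

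*In particular, $\Lambda$ has polynomial growth, and it has finite representation type if $\det C\ne0$.*

Write $T(A)=A\ltimes\operatorname{Hom}_k(A,k)$ for the trivial extension of $A$.

**Theorem B.** *A connected non-simple symmetric algebra has (U) if and only if it is derived equivalent to one of the following:*

1. *a symmetric Nakayama algebra;*
2. *$T(kQ)$, with $Q$ a Dynkin quiver of type $D$ or $E$;*
3. *$T(A)$, with $A$ a canonical algebra of domestic or tubular type.*

*The deformation rings of the indecomposables are those of [BW] in case 1, are $k$ in case 2, and are power series rings over $k$ in case 3.*

When $\det C=0$, the "only if" part of Theorem B combines Theorem A with Skowroński's classification, quoted as (S) in §6. For nonstandard algebras, the published accounts of (S) refer to manuscripts that, to my knowledge, have not appeared. Nothing else in this paper depends on (S).

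**Theorem C.** *A connected non-simple self-injective algebra of finite representation type has (U) if and only if its type, in the sense of [A], is not $(D_{3m},1/3,1)$ with $m\ge2$.*

For a ring $S$ and a monic $f\in S[y]$, let $\operatorname{Div}_n(S,f)$ be the quotient of $S[c_1,\dots,c_n]$ by the coefficients of the remainder of $f$ modulo $y^n+c_1y^{n-1}+\dots+c_n$. It classifies the monic divisors of $f$ of degree $n$.

**Theorem D.** *Let $k$ have characteristic $p$, with ring of Witt vectors $\mathbb W$. Let $B$ be a block of $kG$ with defect group $D$, where $G$ is a finite group. The following are equivalent:*

- *$D$ is cyclic;*
- *$B$ has (U);*
- *every indecomposable $B$-module $X$ has a universal deformation ring $R(G,X)$ over $\mathbb W$.*

*Suppose that $D$ is cyclic of order $q>1$ and that $B$ has $e$ simple modules. Let $X$ lie at distance $ne+i-1$ from a boundary of the stable Auslander–Reiten quiver, where $0\le i<e$. Then*
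$$R(G,X)\cong\begin{cases}\operatorname{Div}_n(\mathbb W,f)&\text{if }i\le1,\\ \operatorname{Div}_n(\mathbb W/q,\;f/y)&\text{if }i\ge2.\end{cases}$$
*Here $f=(1+y)^q-1$ if $e=1$. If $e>1$, then*
$$f=\prod_\zeta\Big(y-\big(\textstyle\sum_{a\in\mu_e}a^{-1}\zeta^a\big)^e\Big),$$
*where $\mu_e\subset\mathbb Z_p^\times$ is the group of $e$-th roots of unity and $\zeta$ runs over the $\mu_e$-orbits of nontrivial $q$-th roots of unity.*

**Method.** Universality forces $\dim\operatorname{End}$ to be locally constant. Using a variant of Ribet's lattice argument [Rib], we extend each family to a vector bundle on $\mathbb P^1$ and locate the jumps of its Tate cohomology. A degree count then proves Theorem A.

The link between tameness and degenerations to indecomposable modules is due to Skowroński and Zwara [SZ]. Singularity of $C$ was previously known under a different hypothesis, the existence of a generalized standard stable tube [BSY].

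**Notation.** We write $[X,Y]=\dim\operatorname{Hom}(X,Y)$ and $[X,Y]_{\rm st}=\dim\underline{\operatorname{Hom}}(X,Y)$. The Auslander–Reiten translate is $\tau$, and $\Sigma=\Omega^{-1}$. "Almost all" means all but finitely many. "General" means lying in a suitable dense open set.

## 2. Steady modules and lattices

Let $\operatorname{Rep}_d$ be the scheme of $\Lambda$-module structures on $k^d$. Call $X\in\operatorname{Rep}_d(k)$ *steady* if $Y\mapsto[Y,Y]$ is constant near $X$. Steady modules form an open $\mathrm{GL}_d$-stable set. We use two standard facts.

**(F1)** The orbit of $X$ has dimension $d^2-[X,X]$, so a steady module is not a proper degeneration of another module. The middle term of a nonsplit extension degenerates properly to the sum of the end terms, and so has a smaller endomorphism ring. Hence $\operatorname{Ext}^1(X,Y)=0$ whenever $X\oplus Y$ is steady.

**(F2)** Let $(Y_t)$ be a family over an irreducible variety, with $Y_0=X$. If $[X,Y_t]\ge[X,X]$ for general $t$, then $Y_t\cong X$ for general $t$. Indeed, the spaces $\operatorname{Hom}(X,Y_t)$ then form a vector bundle near $0$, so $\mathrm{id}_X$ extends.

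**Lemma 2.1.** *A universal module $X$ is steady. The converse holds if $\operatorname{Rep}_d$ is reduced at $X$.*

*Proof.* By [BW, Lemma 2.6], $X$ is universal exactly when automorphisms of lifts that reduce to $\mathrm{id}_X$ can be lifted along surjections of Artinian rings.

For a lift $M$ over an Artinian ring $(R,\mathfrak m)$, the ring $\operatorname{End}_{R\Lambda}(M)$ is the kernel of
$$\delta_M:\operatorname{End}_R(M)\to\operatorname{Hom}_k(\Lambda,\operatorname{End}_R(M)),\qquad \varphi\mapsto(a\mapsto a\varphi-\varphi a).$$
In suitable bases $\delta_M=\operatorname{diag}(I_r,\Delta)$, where $r=\operatorname{rank}\delta_X$ and $\Delta\equiv0\pmod{\mathfrak m}$. If $\Delta=0$ for all $M$, then endomorphism rings commute with base change, and $X$ is universal.

Conversely, let $X$ be universal and $\varphi\in\operatorname{End}(X)$. With $\epsilon^2=0$, the automorphism $1+\epsilon\varphi$ of $M\otimes_RR[\epsilon]/(\mathfrak m\epsilon)$ lifts to an automorphism $1+\epsilon\tilde\varphi$ of $M[\epsilon]$. So $\varphi$ lifts to $\tilde\varphi\in\ker\delta_M$. Nakayama's lemma gives $\Delta=0$.

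Thus $X$ is universal if and only if the $(r+1)$-minors of $\delta$ vanish in the completed local ring of $\operatorname{Rep}_d$ at $X$, or equivalently on a neighbourhood of $X$. Both assertions follow. ∎

**Example 2.2** (Riedtmann [R2]). Take the quiver with a loop $\beta$ at vertex $1$ and an arrow $\alpha:1\to2$. Let $N_a$ have basis $u_1,u_2$ at vertex $1$ and $w$ at vertex $2$, with
$$\beta u_1=u_2,\quad\beta u_2=0,\quad\alpha u_1=w,\quad\alpha u_2=aw.$$
The modules $N_a$ with $a\neq0$ are all isomorphic. The module $N_0$ is not isomorphic to them, and it has simple top. So $N_0$ is indecomposable and not steady.

**Corollary 2.3** (compare [SZ]). *Every algebra with (U) is tame.*

*Proof.* View the $N_a$ as $k\langle x,y\rangle$-modules through $x=\beta+e_2$ and $y=\alpha$. If $\Lambda$ is not tame, then by [D] there is a bimodule, free of finite rank over $k\langle x,y\rangle$, whose tensor functor preserves indecomposability and non-isomorphy. It sends $N_0$ to an indecomposable proper degeneration, contradicting Lemma 2.1. ∎

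**Lemma 2.4.** *Let $(X_t)_{t\in H}$ be a family of pairwise non-isomorphic modules over a smooth irreducible variety of dimension $n$. Suppose that $X=X_0$ satisfies $\dim\operatorname{Ext}^1(X,X)\le n$. Then $X$ is universal, $R(\Lambda,X)\cong k[[t_1,\dots,t_n]]$, and every module near $X$ is isomorphic to some $X_t$.*

*Proof.* Trivialize the family near $0$. The image of $\psi:\mathrm{GL}_d\times H\to\operatorname{Rep}_d$ has dimension $d^2+n-[X_t,X_t]$ for general $t$, and $[X_t,X_t]\le[X,X]$. The tangent space at $X$ has dimension $d^2-[X,X]+\dim\operatorname{Ext}^1(X,X)$. These two dimensions must therefore agree.

So $\operatorname{Rep}_d$ is smooth at $X$, the module $X$ is steady, and $\dim\operatorname{Ext}^1(X,X)=n$. By Lemma 2.1, $X$ is universal, and by smoothness its ring is a power series ring. Finally, $\psi^{-1}(X)\cong\operatorname{Aut}(X)$ has the expected dimension. Hence $\psi$ is flat, and so open, near $(1,0)$. ∎

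Put $O=k[[s]]$ and $K=k((s))$. A *lattice* in a $\Lambda\otimes K$-module $M$ is a $\Lambda$-stable full $O$-lattice $L$. We call $\bar L=L/sL$ a *limit* of $M$. If $L'$ is a lattice in $M'$, then
$$[\bar L,\bar L']\ge[M,M'],\tag{1}$$
where the right side is a dimension over $K$. Equality holds exactly when all maps $\bar L\to\bar L'$ lift.

Call $L$ *minimal* if $[\bar L,\bar L]$ is least among the lattices in $M$. If $\bar L$ is steady, then $[\bar L,\bar L]=[M,M]$, so $L$ is minimal.

**Lemma 2.5.** *Let $L$ be a minimal lattice.*

(a) *Every direct decomposition of $\bar L$ lifts to $L$.*

(b) *If $L=L_1\oplus L_2$, then $[\bar L_1,\bar L_2]=[L_1\otimes K,L_2\otimes K]$.*

*Proof.* (a) Write the representation as $\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)$, with $\beta\equiv0\pmod s$ and $\gamma\equiv0\pmod{s^n}$ for some $n\ge1$. Then $\left(\begin{smallmatrix}\alpha&s^n\beta\\ s^{-n}\gamma&\delta\end{smallmatrix}\right)$ is another lattice. Its reduction is an extension between the two given summands, which splits by minimality and (F1).

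Thus $s^{-n}\gamma\equiv\delta h-h\alpha\pmod s$ for a constant matrix $h$. Conjugating the original representation by $\left(\begin{smallmatrix}1&0\\ s^nh&1\end{smallmatrix}\right)$ makes $\gamma\equiv0\pmod{s^{n+1}}$. These conjugations converge and give $\gamma=0$. The same procedure then removes $\beta$ and keeps $\gamma=0$.

(b) Consider the exact sequence
$$\operatorname{Hom}(L_1,L_2)\to\operatorname{Hom}(\bar L_1,\bar L_2)\to\operatorname{Ext}^1(L_1,L_2)\xrightarrow{s}\operatorname{Ext}^1(L_1,L_2)\to\operatorname{Ext}^1_\Lambda(\bar L_1,\bar L_2).$$
If the first map is not onto, then $\operatorname{Ext}^1(L_1,L_2)$ contains a torsion class not divisible by $s$. The corresponding extension splits over $K$ but not modulo $s$. By (F1) this contradicts minimality. ∎

## 3. One-parameter families

In §§3–5, **$\Lambda$ is symmetric and has (U)**. So $\Lambda$ is tame, every indecomposable is steady, and $\tau=\Omega^2$.

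We use Crawley-Boevey's description of tame algebras [CB, §5]. It provides a set $\mathfrak F$ of *families*. Each $V\in\mathfrak F$ is a $\Lambda$-$k[t]_h$-bimodule, free of finite *rank* over a localization $k[t]_h$. For $h(\lambda)\ne0$ put
$$V_\lambda^{(m)}=V\otimes k[t]/(t-\lambda)^m,\qquad V_\lambda=V_\lambda^{(1)}.$$
The families have the following properties.

- For each $V$, the modules $V_\lambda^{(m)}$ are indecomposable and pairwise non-isomorphic. There are almost split sequences
$$0\to V_\lambda^{(m)}\to V_\lambda^{(m-1)}\oplus V_\lambda^{(m+1)}\to V_\lambda^{(m)}\to0.$$
- For each $d$, only finitely many families have rank at most $d$, and almost all indecomposables of dimension $d$ have the form $V_\lambda^{(m)}$.

Two families sharing infinitely many $V_\lambda$ share almost all of them, by constructibility. We discard such repetitions. By the second Brauer–Thrall theorem [Ba, Bo], $\mathfrak F$ is empty if and only if $\Lambda$ has finite representation type.

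**Lemma 3.1.** *Let $V\in\mathfrak F$.*

(a) *$\operatorname{Ext}^1(V_\lambda,V_\lambda)$ and $\underline{\operatorname{End}}(V_\lambda)$ are one-dimensional.*

(b) *For general $(\lambda,\mu)$, we have $\operatorname{Ext}^1(V_\lambda,V_\mu)=0=\underline{\operatorname{Hom}}(V_\lambda,V_\mu)$.*

(c) *Every module near $V_\lambda^{(m)}$ is a direct sum of modules $V_\mu^{(j)}$.*

*Proof.* (a) Put $X=V_\lambda$. The almost split class $\xi_0$ spans the socle of the $\operatorname{End}(X)$-module $\operatorname{Ext}^1(X,X)$. Suppose that $\xi\notin k\xi_0$. Then $\xi_0=\xi\varphi$ with $\varphi$ nilpotent.

For $a\ne0$, the class $\xi_0+a\xi=\xi(\varphi+a)$ has the same middle term $E$ as $\xi$. So $E$ degenerates to $V_\lambda^{(2)}$, and steadiness gives $E\cong V_\lambda^{(2)}$. Hence $[X,E]=2[X,X]-1$. This means that $\operatorname{rad}\operatorname{End}(X)$ kills $\xi$, so $\xi\in k\xi_0$, a contradiction. Auslander–Reiten duality gives the second assertion.

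(b) The family $V\otimes k[t]/((t-\lambda)(t-\mu))$ is steady on the diagonal. So the general $V_\lambda\oplus V_\mu$ is steady. Apply (F1) and duality.

(c) Put $h_j=[V_\lambda,V_\lambda^{(j)}]_{\rm st}$, so that $h_0=0$ and $h_1=1$. The almost split sequences give $h_{j-1}+h_{j+1}\le2h_j$, with strict inequality for $j=1$. Thus $h_j\le1$ for all $j$. By dévissage and duality, $\dim\operatorname{Ext}^1(V_\lambda^{(m)},V_\lambda^{(m)})\le m$. Apply Lemma 2.4 to the modules $V\otimes k[t]/(f)$, with $f$ monic of degree $m$ and prime to $h$. ∎

Since $\Omega^2V_\lambda\cong V_\lambda$, there is an exact sequence
$$0\to V_\lambda\to P_1\to P_0\to V_\lambda\to0,\tag{2}$$
where $P_0$ is the projective cover of $V_\lambda$ and $P_1$ is its injective envelope. After deleting finitely many $\lambda$, these are independent of $\lambda$. Put $g(V)=[P_0]-[P_1]$. By (2), $Cg(V)=0$, and the coordinates of $g(V)$ have absolute value at most $\operatorname{rank}V$.

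Splicing (2) gives a 2-periodic complete resolution $P_\bullet$. The complex $\operatorname{Hom}(P_\bullet,Y)$ has cohomology $\underline{\operatorname{Hom}}(V_\lambda,Y)$ in even degrees and $\operatorname{Ext}^1(V_\lambda,Y)$ in odd degrees. Hence
$$\langle g(V),Y\rangle:=[P_0,Y]-[P_1,Y]=[V_\lambda,Y]_{\rm st}-\dim\operatorname{Ext}^1(V_\lambda,Y).\tag{3}$$
This depends only on the dimension vector of $Y$, and it vanishes for $Y=V_\lambda$.

## 4. Completing a family

An *arc at $x\in\mathbb P^1$* is a nonconstant map $\lambda:\operatorname{Spec}O\to\mathbb P^1$ centred at $x$. It gives a $\Lambda\otimes K$-module $\lambda^*V$. This module is indecomposable, because geometric indecomposability is a constructible condition. We call its limits *$x$-limits of $V$*.

Two arcs at $x$ become equal after finite extensions of $K$: take a compositum over the completion of $k(t)$ at $x$. Extending $K$ does not change the reduction of a lattice. Therefore:

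**(F3)** Given an arc $\lambda$ at $x$, any $x$-limit of $V$ is a limit of $\lambda^*V$ after a finite extension of $K$.

A *completion* of $V$ is a vector bundle $\mathcal V$ on $\mathbb P^1$ with a $\Lambda$-action, which agrees with $V$ on a dense open set and has all fibres $\mathcal V_x$ indecomposable. Completions exist: glue in minimal lattices at the missing points and use Lemma 2.5(a).

**Lemma 4.1.** *For any completion, the closed set*
$$\{(x,y)\in\mathbb P^1\times\mathbb P^1:\operatorname{Ext}^1(\mathcal V_x,\mathcal V_y)\ne0\}$$
*has only finitely many points off the diagonal.*

*Proof.* The set is proper by Lemma 3.1(b). Suppose it contains an irreducible curve $\Gamma$ other than the diagonal. The diagonal is ample, so $\Gamma$ contains a point $(x,x)$. Parametrize a branch of $\Gamma$ there by $(\lambda,\mu)$.

The lattices $\lambda^*\mathcal V$ and $\mu^*\mathcal V$ both reduce to $X=\mathcal V_x$. Their generic fibres $M_1,M_2$ are indecomposable. They are non-isomorphic, because $\mathcal V_y\not\cong\mathcal V_z$ for general $(y,z)\in\Gamma$.

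Choose a minimal lattice in $M_1\oplus M_2$. If its reduction were indecomposable, it would be steady. Then $\mathcal V_y\oplus\mathcal V_z$ would be steady for general $(y,z)\in\Gamma$, contradicting (F1). By Lemma 2.5(a), the lattice is therefore $L_1\oplus L_2$, with $L_i\otimes K\cong M_i$.

We claim that $[\bar L_1,\bar L_2]\ge[X,X]$. Since $X$ is a steady $x$-limit, (F3) and (1) give $[Y,Y']\ge[X,X]$ for any two $x$-limits $Y,Y'$. This proves the claim if $\lambda$ and $\mu$ are both nonconstant. If $\mu$ is constant, then $M_2=X\otimes K$, and (1) gives
$$[\bar L_1,\bar L_2]\ge[\bar L_1,X]\ge[X,X].$$
The case of constant $\lambda$ is symmetric.

Lemma 2.5(b) now gives $[M_1,M_2]\ge[X,X]$. So $\mathrm{id}_X$ lifts to an isomorphism $\lambda^*\mathcal V\to\mu^*\mathcal V$, a contradiction. ∎

For $g=[P_0]-[P_1]$ define
$$\deg(g,\mathcal V)=\deg\operatorname{Hom}_\Lambda(P_0,\mathcal V)-\deg\operatorname{Hom}_\Lambda(P_1,\mathcal V).$$
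Let $P_\bullet$ be any 2-periodic complex with terms $P_0,P_1$. Then $\mathcal C^\bullet=\operatorname{Hom}_\Lambda(P_\bullet,\mathcal V)$ is a complex of vector bundles, with differentials $d^0,d^1$.

Suppose that $\mathcal C^\bullet$ is generically exact. Then its cohomology sheaf $\mathcal H^{i+1}$ is the torsion subsheaf of $\operatorname{coker}d^i$, so it vanishes exactly when $d^i$ has constant rank. Additivity of degree gives
$$\deg(g,\mathcal V)=\operatorname{length}\mathcal H^0-\operatorname{length}\mathcal H^1.\tag{4}$$

**Proposition 4.2.** *Let $\mathcal V$ be any completion of $V$. For almost all $\lambda$, the complex $\mathcal C^\bullet$ formed from the resolution of $V_\lambda$ is generically exact, with $\mathcal H^0=0$ and $\mathcal H^1\ne0$. Consequently*
$$\deg(g(V),\mathcal V)<0,$$
*and in particular $g(V)\ne0$.*

*Proof.* By Lemma 4.1 and (3), for almost all $\lambda$ the fibre of $\mathcal C^\bullet$ at every $x\ne\lambda$ is exact. At $x=\lambda$, Lemma 3.1(a) shows that $\operatorname{rank}d^0+\operatorname{rank}d^1$ drops by exactly one.

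The kernel of $d^0$ at $x$ is $\operatorname{Hom}(V_\lambda,\mathcal V_x)$. By (F2), its dimension jumps at $x=\lambda$. So $d^0$ drops rank and $d^1$ has constant rank. Apply (4). ∎

Since $Cg(V)=0$, this already proves that $\Lambda$ has finite representation type when $\det C\ne0$.

## 5. A family is determined by $g(V)$

**Lemma 5.1.** *Let $V,W\in\mathfrak F$. Let $a$ and $b$ be the general values of $\dim\operatorname{Ext}^1(V_\lambda,W_\mu)$ and $[V_\lambda,W_\mu]_{\rm st}$. Then $ab=0$.*

*Proof.* Suppose that $a,b>0$. We construct infinitely many indecomposables of bounded dimension, with nonzero stable maps between any two.

*Step 1: an auxiliary module.* Fix a completion $\mathcal V$, and put $N=H^1(\mathbb P^1,\mathcal V(-m))$ for a large $m$. Serre duality gives
$$\operatorname{Hom}_\Lambda(N,Y)=H^0\big(\mathcal Hom_\Lambda(\mathcal V,Y)(m-2)\big).$$
Under this identification, evaluation at $\lambda$ is composition with a map $V_\lambda\to N$.

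For $Y$ of fixed dimension, the sheaves $\mathcal Hom_\Lambda(\mathcal V,Y)$ are kernels of maps between two fixed vector bundles, so they have only finitely many splitting types. Choose $m$ so that their twists by $m-2$ are globally generated for all $Y=\Sigma W_\mu$. Then:

(i) For general $(\lambda,\mu)$, every map $V_\lambda\to\Sigma W_\mu$ factors through $N$.

We may also assume that $H^0(\mathcal V(-m))=0$. In the notation of Proposition 4.2, $\operatorname{Hom}(P_\bullet,N)$ is obtained by applying $H^1$ termwise to $\mathcal C^\bullet(-m)$. The cohomology sheaves are torsion, so the two hypercohomology spectral sequences identify $H^i(\operatorname{Hom}(P_\bullet,N))$ with $H^0(\mathbb P^1,\mathcal H^{i+1})$. This vanishes for odd $i$. Thus:

(ii) For almost all $\lambda$, we have $\underline{\operatorname{Hom}}(V_\lambda,\Sigma^{-1}N)=0$.

*Step 2: universal extensions.* We now work in the stable category. Choose general $\lambda_1,\dots,\lambda_n$ and put $E=\bigoplus_jV_{\lambda_j}$. By Lemma 3.1, $\underline{\operatorname{End}}(E)=k^n$. For almost all $\mu$ there is a triangle
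$$W_\mu\to Z_\mu\xrightarrow{\pi}E^a\xrightarrow{\eta}\Sigma W_\mu$$
such that $\underline{\operatorname{Hom}}(E,\eta)$ is bijective and $\Sigma W_\mu$ is not a summand of $E$. Take $Z_\mu$ without projective summands. Consider the exact sequence
$$\underline{\operatorname{Hom}}(\Sigma W_\mu,E)\to\underline{\operatorname{Hom}}(E^a,E)\to\underline{\operatorname{Hom}}(Z_\mu,E)\to\underline{\operatorname{Hom}}(W_\mu,E)\to\operatorname{Ext}^1(E^a,E).$$
The first map is zero, since its image consists of radical maps and $\underline{\operatorname{End}}(E)$ is semisimple. The last map is injective. Indeed, by Auslander–Reiten duality, a nonzero stable map $W_\mu\to V_{\lambda_j}$ pairs nontrivially with some class in $\operatorname{Ext}^1(V_{\lambda_j},W_\mu)$, and every such class factors through $\eta$.

So every map from $Z_\mu$ to $\operatorname{add}E$ factors uniquely through $\pi$. Hence $Z_\mu$ determines $\pi$, and therefore $W_\mu$, up to isomorphism.

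Moreover, a decomposition of $Z_\mu$ induces decompositions of $\pi$ and of its cone $\Sigma W_\mu$. A nonzero summand of $\pi$ with zero cone would give a nonzero summand of $E^a$ killed by $\eta$, and there is none. So the $Z_\mu$ are indecomposable and pairwise non-isomorphic.

*Step 3: counting maps.* Below, $O(1)$ denotes a bound independent of $n,\mu,\mu'$. The triangle for $Z_\mu$ and (ii) give
$$[Z_\mu,W_{\mu'}]_{\rm st}\ge nab-O(1),\qquad[Z_\mu,\Sigma^{-1}N]_{\rm st}=O(1).$$
By (i), the map $\Sigma^{-1}E^a\to W_{\mu'}$ factors through $\Sigma^{-1}N^r$, where $r=[N,\Sigma W_{\mu'}]=O(1)$. Hence the kernel of
$$\underline{\operatorname{Hom}}(Z_\mu,W_{\mu'})\to\underline{\operatorname{Hom}}(Z_\mu,Z_{\mu'})$$
has dimension $O(1)$. So we can fix $n$ such that $\underline{\operatorname{Hom}}(Z_\mu,Z_{\mu'})\ne0$ for all admissible $\mu,\mu'$.

The $Z_\mu$ now have bounded dimension. So infinitely many of them have the form $(V')^{(j)}_\nu$, for one family $V'$ and one $j$. By Lemma 3.1(b) and dévissage, two of these have no nonzero stable maps between them. This is a contradiction. ∎

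**Lemma 5.2.** *Let $V\ne W$ be in $\mathfrak F$. For almost all $\mu$, the closure of the union over $\lambda$ of the orbits of $V_\lambda\oplus W_\mu$ contains no indecomposable module.*

*Proof.* Let $\mathcal G\subset\operatorname{Rep}_d\times\mathbb P^1\times\mathbb P^1$ be the closure of
$$\mathcal G_0=\{(X,\lambda,\mu):X\cong V_\lambda\oplus W_\mu\},$$
and let $\mathcal Y$ be its image in $\operatorname{Rep}_d$. These varieties are irreducible, and $\mathcal G\to\mathcal Y$ is proper and generically finite. General orbits have codimension two in $\mathcal Y$.

If $\mathcal Y$ contained a module $(V')_\nu^{(j)}$, then Lemma 3.1(c) would force $V=V'=W$. So $\mathcal Y$ contains only finitely many indecomposables up to isomorphism.

If the lemma fails, one of them, say $Z$, occurs for infinitely many $\mu$. The fibre of $\mathcal G$ over $Z$ then contains an irreducible curve $\Gamma\subset\mathbb P^1\times\mathbb P^1$. Since $Z$ is steady, all orbits in $\mathcal Y$ near $Z$ have codimension two.

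Choose a rational function $f$ on $\mathbb P^1\times\mathbb P^1$ with polar divisor $\Gamma$, and view it in $k(\mathcal G)$. It is not integral over $\mathcal O_{\mathcal Y,Z}$, because $1/f$ is regular and zero at $(Z,\gamma)$ for general $\gamma\in\Gamma$. So, on the normalization of $\mathcal Y$ in $k(\mathcal G)$, the function $f$ has a pole along a prime divisor through a point above $Z$. The image of this divisor is a prime divisor $\mathcal D\subset\mathcal Y$ containing $Z$.

The rational map from the normalization to $\mathbb P^1\times\mathbb P^1$ is defined in codimension one, and it sends this polar divisor into $\Gamma$. Thus, for general $Y\in\mathcal D$, there is $\gamma=(x,y)\in\Gamma$ with $(Y,\gamma)\in\mathcal G$. Such a $Y$ is steady. It is also decomposable, because finitely many orbits of codimension two cannot be dense in $\mathcal D$.

Approach $(Y,\gamma)$ along a curve that lies generically in $\mathcal G_0$ and on which both coordinates are nonconstant. This shows that $Y$ is a limit of $\lambda^*V\oplus\mu^*W$, for arcs $\lambda$ at $x$ and $\mu$ at $y$. The lattice is minimal, since $Y$ is steady. By Lemma 2.5(a), $Y$ is the direct sum of an $x$-limit of $V$ and a $y$-limit of $W$.

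Since $(Z,\gamma)\in\mathcal G$, the module $Z$ is likewise a limit of some $M=\lambda'^*V\oplus\mu'^*W$, for arcs at $x$ and $y$. By (F3), after extending $K$, the module $Y$ is a limit of this same $M$. Therefore
$$[Z,Y]\ge[M,M]=[Z,Z].$$
By (F2), the general $Y\in\mathcal D$ is isomorphic to $Z$. But $Y$ is decomposable, a contradiction. ∎

**Proof of Theorem A.** Suppose that $V\ne W$ and $g(V)=g(W)=g$. Since $\langle g,V_\lambda\rangle=0$, formula (3) gives
$$[W_\mu,V_\lambda]_{\rm st}=\dim\operatorname{Ext}^1(W_\mu,V_\lambda).$$
By Lemma 5.1, both sides vanish for general $(\lambda,\mu)$. Fix $\mu$ so that they vanish for almost all $\lambda$ and the conclusion of Lemma 5.2 holds. Let $\rho$ be the general value of $[W_\mu,V_\lambda]$.

There are finitely many $x\in\mathbb P^1$ at which $V$ is undefined or $[W_\mu,V_x]\ne\rho$. For each, let $\lambda$ be the arc given by a local parameter at $x$. Choose a minimal lattice in $\lambda^*V\oplus(W_\mu\otimes K)$.

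By Lemmas 5.2 and 2.5(a), this lattice is $L_1\oplus L_2$, with generic fibres $\lambda^*V$ and $W_\mu\otimes K$, and $\bar L_1$ is indecomposable. By (1) and Lemma 2.5(b),
$$\rho\le[W_\mu,\bar L_1]\le[\bar L_2,\bar L_1]=\rho.$$
Gluing in the lattices $L_1$ gives a completion $\mathcal V$ for which $[W_\mu,\mathcal V_x]$ is constant.

Form $\mathcal C^\bullet$ from $\mathcal V$ and the resolution of $W_\mu$. It is generically exact and $d^0$ has constant rank, so $\mathcal H^1=0$. By (4), $\deg(g,\mathcal V)\ge0$. This contradicts Proposition 4.2.

So $g$ is injective, with values in $\ker C\setminus\{0\}$. The space $\ker C$ projects injectively onto some $c$ coordinates. Hence it contains at most $(2d+1)^c-1$ nonzero integer vectors with entries in $[-d,d]$. This gives the bound, and with it polynomial growth. If $c=0$, then $\mathfrak F$ is empty and $\Lambda$ has finite representation type. ∎

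## 6. The algebras with property (U)

In this section $S$ is $k$ or $\mathbb W$, and deformations are taken over local $S$-algebras. For $S=k$, the next lemma is in [BV2, §3.2].

**Lemma 6.1.** *Consider $S$-algebras that are free of finite rank and have self-injective reductions to $k$. The functor $\operatorname{Def}_X$ is unchanged by adding a projective summand to $X$, and by stable equivalences of Morita type over $S$.*

*Proof.* It suffices to consider Artinian rings $R$. Let $P$ be projective, with its unique lift $P_R$, and let $Y$ be a lift of $X\oplus P$. The inclusion of $P$ lifts by projectivity. The projection onto $P$ lifts by dévissage, since $\operatorname{Ext}^1(Y,P)=\operatorname{Ext}^1_\Lambda(X\oplus P,P)=0$.

So $Y\cong X_R\oplus P_R$ as a deformation, for some lift $X_R$ of $X$. An isomorphism of deformations $X_R\oplus P_R\to X'_R\oplus P_R$ has a component $X_R\to X'_R$ that reduces to the identity. Hence $\operatorname{Def}_X\cong\operatorname{Def}_{X\oplus P}$.

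If bimodules $M,N$ induce a stable equivalence of Morita type, tensoring gives maps
$$\operatorname{Def}_X\to\operatorname{Def}_{MX}\to\operatorname{Def}_{NMX}\to\operatorname{Def}_{MNMX}.$$
Both composites of consecutive maps add a projective summand, so they are bijective. Hence all three maps are bijective. ∎

Derived equivalent self-injective algebras are stably equivalent of Morita type [Ric]. So (U) is a derived invariant of self-injective algebras.

**Lemma 6.2.** *Let $f\in S[y]$ be monic, reducing to a power of $y$ over $k$, and let $0\le i,j<e$. Consider $\mathbb Z/e$-graded modules over $S[x]/(x^jf(x^e))$, with $\deg x=1$. If $X=k[x]/(x^{ne+i})$ is such a module, then $\operatorname{Def}_X$ is represented by*
$$\operatorname{Div}_n(S,f)\quad\text{if }i\le j,\qquad\operatorname{Div}_n(S/(f(0)),\,f/y)\quad\text{if }i>j.$$

*Proof.* Lift the generator of $X$ to a homogeneous element. This identifies any deformation with $R[x]/(x^ih(x^e))$, for a monic $h$ of degree $n$ reducing to $y^n$. The polynomial $h$ is unique, since $x^ih(x^e)$ is the characteristic polynomial of $x$.

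The only condition on $h$ is that $x^ih(x^e)$ divide $x^jf(x^e)$. This means $h\mid f$ if $i\le j$, and $yh\mid f$ if $i>j$. ∎

For $S=k$, this recovers the theorem of [BW] on Nakayama algebras.

**Proof of Theorem C.** The stable Auslander–Reiten quiver is $\mathbb Z\Delta/\langle\zeta\tau^{-r}\rangle$. Here $\Delta$ is Dynkin, with Coxeter number $h$, and $\zeta$ is an automorphism fixing a vertex. The type is $(\Delta,r/(h-1),\operatorname{ord}\zeta)$. Asashiba's classification [A] leaves the following cases.

*Type $(A_n,s/n,1)$.* The algebra is derived equivalent to a self-injective Nakayama algebra, so it has (U).

*Type $(D_{3m},1/3,1)$.* The algebra is derived equivalent to one whose quiver is a cycle $\alpha_1,\dots,\alpha_m$ with a loop $\beta$ at the source of $\alpha_1$. Its relations are:

- $\beta^2=\alpha_m\cdots\alpha_1$;
- all paths of length $m+1$ in the $\alpha_i$ vanish;
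- $\alpha_1\alpha_m=0$, or $\alpha_1\alpha_m=\alpha_1\beta\alpha_m$ in the nonstandard case.

The modules of Example 2.2 satisfy these relations, with $\alpha_1=\alpha$ and all other $\alpha_i$ zero. So (U) fails.

*All other types.* Either $r/(h-1)$ is an integer and $h\ge4$, or the type is $(D_{3m},s/3,1)$ with $s,m\ge2$. In both cases $2r>h$.

Let $X$ be indecomposable and non-projective. By Riedtmann's covering functor [R1], $\underline{\operatorname{Hom}}(X,\tau X)$ is the direct sum of the spaces $k(\mathbb Z\Delta)(x,(\zeta\tau^{-r})^j\tau x)$ in the mesh category, where $x$ lies over $X$. The paths involved have length $2rj-2$ with $j\ge1$. This exceeds $h-2$, so they vanish in the mesh category. Thus $\operatorname{Ext}^1(X,X)=0$, and $X$ is universal with ring $k$. ∎

**Proposition 6.3.** *Let $A$ be canonical of domestic or tubular type. Then every indecomposable $T(A)$-module is universal, and its deformation ring is a power series ring.*

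*Proof.* We use the following standard facts.

- The graded stable category of $T(A)$ is $D^b(\operatorname{coh}\mathbb X)$ for a weighted projective line $\mathbb X$. The degree shift acts on objects as $(\tau[2])^{\pm1}$ [H, GL].
- Every indecomposable $T(A)$-module is gradable [S1].
- An autoequivalence takes any indecomposable object with self-extensions to a torsion sheaf [GL, LM].

Let a non-projective indecomposable $X$ correspond to the object $\mathcal F$. Since $\operatorname{coh}\mathbb X$ is hereditary,
$$\operatorname{Ext}^1_{T(A)}(X,X)=\bigoplus_j\operatorname{Hom}(\mathcal F,\tau^j\mathcal F[2j+1])=\operatorname{Ext}^1(\mathcal F,\mathcal F).$$
If this vanishes, we are done. Otherwise we may take $\mathcal F$ to be uniserial of length $nw+i$ at a point of weight $w$, with $0\le i<w$. Then $\dim\operatorname{Ext}^1(\mathcal F,\mathcal F)=n$.

The sheaf $\mathcal F$ is the cokernel of a map of line bundles $z^iu^n:\mathcal L'\to\mathcal L$, where $u=z^w$ is a linear form vanishing at the point. Choose a second linear form $v$, and replace $u^n$ by $u^n+c_1u^{n-1}v+\dots+c_nv^n$. This gives an affine $n$-space of maps with pairwise non-isomorphic cokernels.

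View these maps as classes in $\operatorname{Ext}^1(\mathcal L'[1],\mathcal L)$, computed in graded modules. Their middle terms form a family over $\mathbb A^n$ through $X\oplus P$, for some projective $P$. They remain pairwise non-isomorphic as ungraded modules, since no nonzero degree shift takes a nonzero sheaf to a sheaf. Apply Lemmas 2.4 and 6.1. ∎

We quote the following part of the classification of symmetric algebras of polynomial growth [S2, HS1, HS2]; see also the summary in [MW].

> **(S)** A connected representation-infinite symmetric algebra of polynomial growth with singular Cartan matrix is derived equivalent to $T(A)$, for a canonical algebra $A$ of domestic or tubular type.

**Proof of Theorem B.** A connected non-simple symmetric algebra of finite type is either derived equivalent to an algebra in case 1 or 2, or has type $(D_{3m},1/3,1)$ [A, S2]. So Theorem C and its proof settle finite type, including the rings.

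The algebras in case 3 have (U) by Proposition 6.3 and Lemma 6.1. Conversely, a representation-infinite symmetric algebra with (U) has polynomial growth and singular Cartan matrix, by Theorem A. Now apply (S). ∎

## 7. Blocks of finite groups

**Proof of Theorem D.** Universality over $\mathbb W$ implies (U), by restricting the functor to $k$-algebras. A block is symmetric, and its Cartan determinant is a power of $p$. So if $B$ has (U), it has finite representation type by Theorem A. This holds exactly when $D$ is cyclic.

It remains to prove universality over $\mathbb W$, and the formula, for $D=\langle\sigma\rangle$ of order $q$. If $q=1$, all modules are projective and have universal ring $\mathbb W$. Assume that $q>1$.

The block idempotent acts as the identity on every lift of a $B$-module. The corresponding block of $\mathbb WG$ is stably equivalent of Morita type to $\mathbb W[D\rtimes\mu_e]$ [L, Chapter 11]. By Lemma 6.1 we may work with this algebra. Put
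$$x=\sum_{a\in\mu_e}a^{-1}(\sigma^a-1).$$
Since $p\nmid e$, the element $x$ is a unit multiple of $\sigma-1$. Hence $\mathbb WD=\mathbb W[x]/(F)$, where $F$ is the characteristic polynomial of $x$. Conjugation by $a\in\mu_e$ sends $x$ to $ax$. So $\mathbb W[D\rtimes\mu_e]$-modules are $\mathbb Z/e$-graded $\mathbb W[x]/(F)$-modules.

If $e=1$, then $F=f(x)$. If $e>1$, evaluating $x$ at the characters of $D$ gives $F=xf(x^e)$. In that case $f(0)$ is a unit multiple of $\prod_{\zeta\ne1}(1-\zeta)=q$.

Lemma 6.2 now shows that the uniserial module of length $\ell=ne+i$ is universal, with the stated ring. The two boundaries of the stable quiver consist of the modules of lengths $1$ and $q-1$. Passing from a divisor to its complementary divisor shows that the formula is unchanged under $\ell\mapsto q-\ell$. So either boundary may be used. ∎
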